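# Exact Lagrangian tori and Fourier–Mukai symmetries of del Pezzo complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be the complement of a smooth anticanonical curve in any del Pezzo surface, and let $U\to\mathbb A^1$ be its mirror elliptic surface. We prove that every fibrewise autoequivalence of $D^b(U)$, including the fibrewise Fourier–Mukai transform, is induced by a symplectomorphism of $M$. We also prove that every graded exact Lagrangian torus in $M$ is, after a symplectomorphism, mirror to the points of an open algebraic torus in $U$. The main ingredient is a classification of the objects on an arbitrary non-multiple Kodaira fibre that have scalar endomorphisms and no negative self-extensions.

## 1. Introduction

We work over $\mathbb C$. Let $X$ be a del Pezzo surface of degree $d$ and $E\subset X$ a smooth anticanonical curve. Let $M$ be the Liouville completion of $X\setminus E$, and $\mathcal W(M)$ its derived wrapped Fukaya category.

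A *symplectomorphism* means a graded Liouville automorphism, not necessarily compactly supported. This includes the shift. A *graded exact torus* is an embedded exact Lagrangian torus of Maslov class zero, with a brane structure. Autoequivalences are those of the enhanced categories.

### Previous results

For toric $X$, Hicks [Hi] constructed a torus $L_{T^2}\subset M$ that is not isotopic to the SYZ fibre but has matching mutations. For $X=\mathbb P^2$ he related the two tori by a symplectomorphism $h$ of $M$. Under additional assumptions he identified the mirror of $L_{T^2}$ with a sheaf on an elliptic fibre. He conjectured that $h$ is mirror to the fibrewise Fourier–Mukai transform.

The strongest later results known to me are the following.

* Hacking and Keating [HK1] proved, for every $X$, an equivalence
$$\mathcal W(M)\simeq D^b(U).\tag{1}$$
Here $U=Y\setminus D$, where $Y$ is a rational elliptic surface, $D$ is an $I_d$ fibre, and $(Y,D)$ has trivial period point. We write $w:U\to\mathbb A^1$ for the elliptic fibration. See also [Pa, Va].
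* In [HK2] they realised by compactly supported symplectomorphisms the twists in $(-2)$-curves, the line bundles trivial on $D$, and the automorphisms fixing $D$ pointwise. They noted that monodromy realises $SL_2(\mathbb Z)$ on $H_1(E)$. That the fibrewise Fourier–Mukai transform is mirror to a symplectomorphism is stated there as an expectation [HK2, §7].
* Each primitive class of $H_1(E)$ gives a special Lagrangian fibration of $X\setminus E$ [CJL]. Algebraic families of objects attached to exact tori are used in [KSW, §7].
* Spherical objects and autoequivalences are classified for chains and cycles of $(-2)$-curves [IU, Ue]. For other configurations the classification is conjectured in [HK2, §1.4]. In types D and E, Hara–Wemyss [HW] treat the null category of a Kleinian resolution, and Shimpi [Sh] treats objects and torsion pairs in its perverse heart.

### New results

Call an autoequivalence of $D^b(U)$ *fibrewise* if it acts trivially on $HH^0(U)=\mathbb C[w]$. Call it *standard* if it is composed of a shift, an automorphism and tensoring by a line bundle.

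**Theorem A.** *For every del Pezzo surface, every fibrewise autoequivalence of $D^b(U)$ is induced under (1) by a symplectomorphism of $M$. In particular, the fibrewise Fourier–Mukai transform is. If $d\le5$, every autoequivalence is fibrewise.*

The kernel of $H_2(M)\to H_2(X)$ is identified with $H_1(E)$ by taking tubes over loops.

**Theorem B.** *Let $L\subset M$ be any graded exact torus, and let $T_L=H^1(L;\mathbb C^*)$.*

1. *There are a symplectomorphism $f$ and an open embedding $j:T_L\hookrightarrow U$ such that $f(L,\rho)$ is mirror to $\mathcal O_{j(\rho)}$ for every $\rho\in T_L$.*
2. *The class $[L]$ is the tube over a primitive class $\ell(L)\in H_1(E)$. Every primitive class occurs.*
3. *Use part 1 to normalise (1) so that a chosen graded exact torus $L_0$ is mirror to points. Then for general $\rho$, the mirror of $(L,\rho)$ is a shift of a stable sheaf of rank $|\ell(L)\cdot\ell(L_0)|$ on a smooth fibre.*

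Hicks's mirror statement concerns one torus in one surface and is conditional. Theorem B is unconditional and covers all graded exact tori in all ten deformation types. His conjecture on $h$ follows as well (Corollary 17). These results concern the Fukaya category: we do not classify tori up to Hamiltonian isotopy.

For the algebraic theorem, let $w:U\to\Gamma$ be any smooth relatively minimal elliptic surface with a section $s$, over a smooth curve that need not be proper. Let $\mathrm{Br}$ be the group generated by the spherical twists $T_{\mathcal O_C(a)}$, where $C$ is a $(-2)$-curve in a fibre. The functor
$$T_{\mathcal O}(N)=\mathrm{Cone}(w^*Rw_*N\to N)$$
is an autoequivalence [HLS]. Put
$$G=\langle \mathrm{Br},\ [1],\ T_{\mathcal O},\ \otimes\mathcal O(s)\rangle,\qquad \mathsf{FM}=(\otimes\mathcal O(s))\circ T_{\mathcal O}\circ(\otimes\mathcal O(s)).$$
Then $\mathsf{FM}$ is the fibrewise Fourier–Mukai transform. A *brick* is an object $V$ with $\mathrm{End}(V)=\mathbb C$ and $\mathrm{Ext}^{<0}(V,V)=0$.

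**Theorem C.** *Every brick supported on a fibre is either $b\,\mathcal O_C(a)$ with $b\in\mathrm{Br}$, or $g\,\mathcal O_x$ with $g\in G$. If $\Gamma$ is affine, or if $U$ is projective of nonzero Kodaira dimension, every autoequivalence is the composite of an element of $G$ and a standard one.*

For surfaces with a section, this removes the hypothesis in [Ue] that reducible fibres have type $I_n$. It also proves the conjecture on spherical objects in [HK2, §1.4] in the semidefinite case. We need this generality, because the mirrors for $d\le 4$ have fibres $I_1^*$, $IV^*$, $III^*$ and $II^*$.

The idea of reducing cohomological amplitude by tilting comes from [HW]. Lemma 9 is a form of a theorem of Shimpi [Sh]. We give a proof that also works on a whole elliptic fibre.

## 2. Stability conditions on a fibre

Sections 2–5 are in the setting of Theorem C.

Fix a fibre $F$ and a connected union $R$ of its components, possibly all of them. The category $\mathcal D$ of bounded complexes supported on $R$ is 2-Calabi–Yau. Let $\mathrm{Br}_R$ be generated by the $T_{\mathcal O_C(a)}$ with $C\subset R$. Put $G_R=G$ if $R=F$, and $G_R=\langle\mathrm{Br}_R,[1]\rangle$ otherwise.

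For $N\in\mathcal D$ write $c_1(N)=\sum m_C(N)\,C$, where $m_C$ is the alternating sum of lengths at the generic point of $C$. The class of $N$ is $(c_1(N),\chi(N))$, in a lattice $\Lambda$. The Euler form
$$\chi(N,N')=-c_1(N)\cdot c_1(N')$$
is even and positive semidefinite. Its radical $\Lambda_0$ is spanned by $\delta=[\mathcal O_x]$, together with $[\mathcal O_F]$ if $R=F$. The group $G_R$ is transitive on primitive vectors of $\Lambda_0$.

A *root* is a class with $\chi(v,v)=2$. Roots lie in finitely many cosets of $\Lambda_0$. A brick has $\chi(V,V)=2-\dim\mathrm{Ext}^1(V,V)$, so either it is spherical or its class lies in $\Lambda_0$.

**Lemma 1.** *Every spherical sheaf $N\in\mathcal D$ is $b\,\mathcal O_C(a)$ for some $b\in\mathrm{Br}_R$.*

*Proof.* The sheaf $N$ is pure, since otherwise there is a nonzero composite $N\to\mathcal O_x\to N$. Choose $C$ with $C\cdot c_1(N)<0$. Then $\chi(\mathcal O_C(a),N)>0$ for all $a$, so $\mathrm{Hom}(\mathcal O_C(a),N)\ne0$ for $a\ll0$. Take the largest such $a$ and put $S=\mathcal O_C(a)$.

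The evaluation $\mathrm{Hom}(S,N)\otimes S\to N$ is injective, because $\mathcal Hom(\mathcal O_C,N)$ is a vector bundle on $C$ whose summands have degree at most $a$. If $N\not\cong S$, then $\mathrm{Hom}(N,S)=0$, as $N$ is a brick. So $T_SN$ is a spherical sheaf with smaller $c_1$. Induct. ∎

Let $\mathrm{Stab}$ be the space of stability conditions $(Z,\mathcal P)$ on $\mathcal D$ with the support property for $\Lambda$, such that $Z$ is injective on $\Lambda_0\otimes\mathbb R$. We abbreviate Harder–Narasimhan to HN, and use two standard facts [Br1; Br2, §§8–9].

**(S1)** The map $\sigma\mapsto Z$ is a local homeomorphism, extreme HN phases are continuous, and stability is open. A path of charges that are injective on $\Lambda_0\otimes\mathbb R$ and kill no root lifts. Indeed, stable objects are bricks, so the support constant is uniform along the path.

**(S2)** Fix $\sigma,\phi,m$. For $\tau$ close to $\sigma$, all $\tau$-stable factors of every $N\in\mathcal P_\sigma(\phi)$ with $|Z(N)|\le m$ lie in $\mathcal P_\sigma(\phi)$. Indeed, their $\sigma$-HN factors have bounded mass, hence finitely many classes, and have phases close to $\phi$.

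Let $\mathcal U\subset\mathrm{Stab}$ consist of the stability conditions whose heart is the category of sheaves and whose charge is
$$Z=-\chi+(\beta+iH)\cdot c_1,\qquad H\cdot C>0\text{ for all }C\subset R .$$
Let $\mathrm{Stab}^\dagger$ be the component containing $\mathcal U$.

For $\sigma\in\overline{\mathcal U}$, every $\mathcal O_x$ lies in $\mathcal P(1)$, and every stable object remains stable at nearby points of $\mathcal U$. Hence:

**(S3)** For $\sigma\in\overline{\mathcal U}$, objects of $\mathcal P(0,1)$ are pure one-dimensional sheaves. A stable object of integer phase is a shift of a skyscraper, or of a spherical sheaf supported on curves with $H\cdot C=0$.

The next two proofs adapt [Br2, §§10–13].

**Lemma 2.** *If all $\mathcal O_x$, $x\in R$, are $\sigma$-stable of phase $1$ and $Z(\delta)=-1$, then $\sigma\in\mathcal U$.*

*Proof.* Any other stable $N$ of phase in $(0,1]$ has $\mathrm{Ext}^k(N,\mathcal O_x)=0$ for $k\neq0,1$. So $N$ is locally a generically exact complex of vector bundles in degrees $-1,0$, hence a sheaf. The two hearts are nested and therefore equal. Line bundles of very negative degree on $C$ force $H\cdot C>0$. ∎

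**Proposition 3.** *We have $\mathrm{Stab}^\dagger=\mathrm{Br}_R\cdot\overline{\mathcal U}\cdot\mathbb C$, and $G_R$ preserves $\mathrm{Stab}^\dagger$.*

*Proof.* Let $\Sigma\supset\mathcal U$ be the component of the locus $Z(\delta)=-1$. Then $\mathrm{Stab}^\dagger=\Sigma\cdot\mathbb C$. The walls $H\cdot c_1(\alpha)=0$, for roots $\alpha$, are locally finite in $\Sigma$, and $\mathcal U$ is a chamber.

Let $\sigma\in\overline{\mathcal U}$ lie on exactly one wall, $H\cdot C=0$. All $\mathcal O_C(a)$ are semistable, so they have nonzero charge. Choose $a$ so that $S=\mathcal O_C(a)$ and $S'=\mathcal O_C(a-1)[1]$ lie in $\mathcal P(1)$. Their masses add up to $1$. By (S3), any other stable object of $\mathcal P(1)$ has mass at least $1$. Thus $S$ and $S'$ are stable. By (S3), so is $\mathcal O_x=T_S\mathcal O_x$ for $x\notin C$.

For $x\in C$ there is a nonsplit extension $S'\to T_S\mathcal O_x\to S$. By (S2), all $T_S\mathcal O_x$ are stable on the side $H\cdot C<0$. By Lemma 2, the adjacent chamber is $T_S\mathcal U$. Following a generic path shows that every chamber is a $\mathrm{Br}_R$-translate of $\mathcal U$. By (S1) every pair $(C,a)$ occurs at some wall, so $\mathrm{Br}_R$ preserves $\Sigma$.

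Tensoring by $\mathcal O(s)$ preserves $\mathcal U$. Finally, let $R=F$. Then $T_{\mathcal O}\mathcal O_x=I_x[1]$, where $I_x\subset\mathcal O_F$ is the ideal of $x$. A subsheaf $P\subset I_x$ with $0<c_1(P)<F$ satisfies
$$\chi(P)\le-\chi(\mathcal O_{F-c_1(P)})\le-1=\chi(I_x).$$
So all $I_x$ are stable when $\beta=0$. By Lemma 2, $T_{\mathcal O}$ preserves $\mathrm{Stab}^\dagger$. ∎

**Corollary 4.** *Let $V$ be stable for some point of $\mathrm{Stab}^\dagger$. If $V$ is spherical, then $V=b\,\mathcal O_C(a)$. If $c_1(V)=0$, then $V=b\,\mathcal O_x[k]$. In both cases $b\in\mathrm{Br}_R$. Moreover, $G$ normalises $\mathrm{Br}$.*

*Proof.* By openness and Proposition 3, $V=bN[k]$ for a stable sheaf $N$. In the first case use Lemma 1 and $T_SS=S[-1]$. In the second case $N$ has finite length, so it is a skyscraper. The last assertion follows by applying the first to $g\,\mathcal O_C(a)$, since $gT_Sg^{-1}=T_{gS}$. ∎

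## 3. Two separation lemmas

Call $\sigma\in\mathrm{Stab}^\dagger$ *horizontal* if some primitive $\delta_\sigma\in\Lambda_0$ has positive real charge. By Proposition 3, an element of $G_R$ and a positive rescaling move such a $\sigma$ into $\overline{\mathcal U}$. We call this *normalising* $\sigma$. Statements about supports refer to a normalised $\sigma$, for which $\delta_\sigma=[\mathcal O_x[-1]]$.

Let $\nu(\sigma)$ be the number of cosets of $\Lambda_0$ that contain a root of real charge.

### Blocks

The category $\mathcal P(0)$ has finite length. It splits into *blocks*, indexed by the connected components of the $\mathrm{Ext}^1$-graph on its simple objects. By Serre duality, distinct blocks are orthogonal in all degrees.

Each $\mathcal O_x[-1]$ lies in one block. So the sets
$$|\mathcal B|=\{x:\mathcal O_x[-1]\in\mathcal B\}$$
partition $R$, and objects of $\mathcal B$ are supported in $|\mathcal B|$. An object is orthogonal to $\mathcal B$ exactly when its support misses $|\mathcal B|$. There are two kinds of block.

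* In a *point block*, some $\mathcal O_x[-1]$ is simple. It is then the only simple object, because $\chi(\delta,-)=0$.
* In an *affine block*, the simple objects are spherical, and $|\mathcal B|$ is a union of curves with $H\cdot C=0$, by (S3). Their Euler matrix is a connected semidefinite generalised Cartan matrix. The composition factors of $\mathcal O_x[-1]$ give a nonnegative null vector, so the matrix is finite and of affine type. This vector spans the kernel and has nonzero class $\delta_\sigma$. Hence the classes of the simple objects are linearly independent in $\Lambda$.

Write $K(\mathcal B)\subset\Lambda$ for the span of these classes. The supports of blocks are disjoint, and $H\cdot F>0$ if $R=F$. Therefore:

**(E)** A functional on $K(\mathcal B)$ that kills $\delta_\sigma$ extends to one on $\Lambda$ that kills $\Lambda_0$ and all other blocks.

For an affine block, let $\mathrm{Br}_{\mathcal B}$ be generated by the twists in its simple objects. By Lemma 1 it lies in $\mathrm{Br}_R$. It does not change objects away from $|\mathcal B|$.

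For an object $V$ and any block, put
$$u_{\mathcal B}(V)=\sup\{k:\mathrm{Hom}(\mathcal B[k],V)\ne0\},\qquad l_{\mathcal B}(V)=\inf\{k:\mathrm{Hom}(V,\mathcal B[k])\ne0\}.$$

**Lemma 5.** *(a) Let $\phi^+$ and $\phi^-$ be the largest and smallest phases of the HN factors of $V$ whose support meets $|\mathcal B|$. Then $u_{\mathcal B}=\lfloor\phi^+\rfloor$ and $l_{\mathcal B}=\lceil\phi^-\rceil$.*

*(b) Let $V\in\mathcal P[0,n]$ with $n\in\mathbb Z$, and let $b\in\mathrm{Br}_{\mathcal B}$. If $l_{\mathcal B}(bV)\ge0$ and $u_{\mathcal B}(bV)\le n$, then $bV\in\mathcal P[0,n]$.*

*Proof.* (a) Let $N$ be the factor of phase $\phi^+$, and let $k=\lfloor\phi^+\rfloor$. Clearly $u_{\mathcal B}\le k$. If $\phi^+=k$, then $N$ has a summand in $\mathcal B[k]$. Otherwise $N[-k]$ is a pure one-dimensional sheaf, and $\mathrm{Ext}^1(\mathcal O_x,N[-k])\neq0$ for $x$ in its support. In both cases $\mathrm{Hom}(\mathcal B[k],N)\ne0$.

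The higher factors are orthogonal to $\mathcal B$, and $\mathrm{Hom}(\mathcal B[k],V_{<\phi^+}[-1])=0$. Hence $u_{\mathcal B}=k$. The argument for $l_{\mathcal B}$ is dual.

(b) The invariants at the other blocks are unchanged. By (a), all integer phases of $bV$ lie in $[0,n]$.

A factor of non-integer phase has in its support a curve $C$ with $H\cdot C>0$. A general $x\in C$ gives a point block that misses the integer-phase factors of $V$. At that block $l\ge1$ and $u\le n-1$. By (a), the phase lies in $(0,n)$. ∎

**Lemma 6.** *Let $\sigma$ be horizontal, and let $\theta:\Lambda\to\mathbb R$ kill $\delta_\sigma$. For small $\epsilon>0$, let $\sigma_\epsilon$ be the horizontal deformation with charge $Z+i\epsilon\theta$.*

*(a) Let $N\in\mathcal P(0)$. If $\theta\geq0$ on all quotients of $N$, its $\sigma_\epsilon$-phases are $\ge0$. If $\theta\le0$ on all subobjects, they are $\le0$.*

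*(b) If $\theta$ is nonzero on some block, then $\nu(\sigma_\epsilon)<\nu(\sigma)$.*

*Proof.* Part (a) follows from (S2). For (b), normalise $\sigma$. Roots lie in finitely many cosets of $\Lambda_0$, and $H\cdot F>0$ if $R=F$. So for small $\epsilon$, a root killed by $\mathrm{Im}Z+\epsilon\theta$ is killed by both summands. The coset of a simple object on which $\theta\ne0$ is therefore lost, and none is gained. ∎

### Torsion pairs in a block

For $Q\in\mathcal B$, let $\mathcal F=\{N\in\mathcal B:\mathrm{Hom}(Q,N)=0\}$. The corresponding torsion class $\mathcal T$ consists of the objects filtered by quotients of $Q$.

Call $Q$ *movable* if some nonzero real functional on $K(\mathcal B)$ kills $\delta_\sigma$ and is $\ge0$ on all quotients of $Q$. Angle brackets around subcategories denote extension closure.

**Lemma 7.** *Let $\mathcal B$ be an affine block.*

*(i) If $Q$ is not movable, then $\langle\mathcal F[1],\mathcal T\rangle=b\mathcal B$ for some $b\in\mathrm{Br}_{\mathcal B}$.*

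*(ii) If some $\theta$ kills $\delta_\sigma$ and is positive on all nonzero quotients of $Q$, then $\langle\mathcal F,\mathcal T[-1]\rangle=b\mathcal B$ for some $b\in\mathrm{Br}_{\mathcal B}$.*

*Proof.* For a simple $S\in\mathcal B$ we have $T_S^{-1}\mathcal B=\langle S[1],{}^\perp S\rangle$. Indeed, $T_S^{-1}$ sends $S$ to $S[1]$ and every other simple object to its universal extension by $S$, and nested hearts coincide.

(i) We construct torsion pairs $(\mathcal T_k,\mathcal F_k)$ with $0=\mathcal F_0\subset\mathcal F_1\subset\dots\subset\mathcal F$, such that $\mathcal B_k=\langle\mathcal F_k[1],\mathcal T_k\rangle$ is a $\mathrm{Br}_{\mathcal B}$-translate of $\mathcal B$.

If $\mathcal F_k\ne\mathcal F$, choose $0\ne N\in\mathcal F\cap\mathcal T_k$ and a simple subobject $S_k\subset N$ in $\mathcal B_k$. The classes $\mathcal F_k[1]$ and $\mathcal T$ lie in $\mathcal B_k$ and have no maps to $N$, hence none to $S_k$. So $S_k\in\mathcal T_k\cap\mathcal F$. The heart $\mathcal B_{k+1}=T_{S_k}^{-1}\mathcal B_k$ lies in $\langle\mathcal B[1],\mathcal B\rangle$ and contains $\mathcal T$, $\mathcal F_k[1]$ and $S_k[1]$. It defines the next torsion pair.

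Let $\theta_k:K(\mathcal B)\to\mathbb Z$ be the length function of $\mathcal B_k$. It is nonnegative on $\mathcal T$. Since twists fix $\delta_\sigma$, the value $\theta_k(\delta_\sigma)$ is independent of $k$. The $\theta_k$ are distinct, because $\theta_j(S_j)>0>\theta_k(S_j)$ for $j<k$. If the process did not stop, a limit point of $\theta_k/\|\theta_k\|$ would make $Q$ movable.

(ii) Run the dual process. It tilts at spherical objects of $\mathcal T$, whose classes are distinct by the same sign argument. On $\mathcal T$ we have $\theta\ge c\cdot\mathrm{length}$ for some $c>0$. But $\theta$ takes only finitely many values on the roots in $K(\mathcal B)$. So only finitely many classes are available, and the process stops. ∎

The next lemma produces separating functionals as multiplicities along a curve.

**Lemma 8.** *Let $\tau$ be horizontal and $A\in\mathcal P_\tau[0,1)$. Suppose the phase-zero factor of $A$ has a nonzero, non-movable component $Q$ in a block $\mathcal B$. Let $N_0$ be a stable object of non-integer phase that is not orthogonal to $\mathcal B$. Then there is $\lambda:\Lambda\to\mathbb Z$ such that:*

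* *$\lambda(N_0)\ne0$;*
* *$\lambda=0$ on $\mathcal P_\tau(0)$ and $\lambda\ge0$ on $\mathcal P_\tau[0,1]$;*
* *$\lambda(P)\le0$ for all $P\in\mathcal P_\tau(-1,1)$ with $\mathrm{Hom}(A,P)=0$.*

*Proof.* Normalise $\tau$. We first observe:

$(*)$ If the support of $N\in\mathcal P(0,1)$ meets $|\mathcal B|$, then it contains a curve that meets $|\mathcal B|$ without lying in it.

Otherwise $N$ would have a summand supported in $|\mathcal B|$, and that summand would have real charge.

Choose such a curve $C$ for a shift of $N_0$, and put $\lambda=m_C$. The curve $C$ lies in the support of no block, so the first two properties hold.

Let $P$ be as stated, and let $N=P_{>0}$ be its HN truncation. Comparing phases gives injections
$$\mathrm{Hom}(Q,N)\hookrightarrow\mathrm{Hom}(A,N)\hookrightarrow\mathrm{Hom}(A,P)=0 .$$
Thus $\mathrm{Hom}(\mathcal T,N)=0$.

We claim that $N$ misses $|\mathcal B|$. For a point block, $\mathcal T=\mathcal B$, so $\mathrm{Ext}^1(\mathcal O_x,N)=0$ and the claim follows.

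For an affine block, take $b$ from Lemma 7(i). Then $\mathrm{Hom}(b\mathcal B,N)=0$, so $\mathrm{Ext}^1(\mathcal O_x,b^{-1}N)=0$ for $x\in|\mathcal B|$. By semicontinuity this holds for $x$ in a neighbourhood of $|\mathcal B|$. Away from $|\mathcal B|$, the object $b^{-1}N$ agrees with the pure sheaf $N$. The claim now follows from $(*)$.

Consequently $\lambda(N)=0$, and $\lambda(P)=\lambda(P_{\le0})\le0$. ∎

**Lemma 9 (separation in a block).** *Let $Q\neq0$ lie in an affine block $\mathcal B$ of $\sigma$. One of the following holds.*

*(a) $\langle\mathcal F[1],\mathcal T\rangle=b\mathcal B$ with $b\in\mathrm{Br}_{\mathcal B}$.*

*(b) $\langle\mathcal F,\mathcal T[-1]\rangle=b\mathcal B$ with $b\in\mathrm{Br}_{\mathcal B}$.*

*(c) Some nonzero functional on $K(\mathcal B)$ kills $\delta_\sigma$, is $\ge0$ on $\mathcal T$, and is $\le0$ on $\mathcal F$.*

*Proof.* Choose an open neighbourhood of $\sigma$ in which the simple objects of $\mathcal B$ stay stable, with phases in $(-\frac14,\frac14)$. If (a) fails, then $Q$ is movable. By (E) and Lemma 6, the neighbourhood contains some $\tau$ with
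$$Z_\tau(\delta_\sigma)\in\mathbb R,\qquad Q\in\mathcal P_\tau[0,1),\qquad \mathrm{Im}Z_\tau|_{K(\mathcal B)}\ne0 .$$
Choose such a $\tau$ with $\nu(\tau)$ minimal.

A quotient $Q/Q'$ in $\mathcal B$ is an extension of $Q'[1]$ by $Q$. So its least $\tau$-phase is at least that of $Q$. If all $\tau$-phases of $Q$ are positive, Lemma 7(ii) applies to $\mathrm{Im}Z_\tau$ and gives (b).

Otherwise the phase-zero factor of $Q$ has a nonzero component in a block $\mathcal B'$ of $\tau$. This component is not movable, by Lemma 6 and the minimality of $\nu(\tau)$.

Some simple object $N_0$ of $\mathcal B$ has nonzero $\tau$-phase and is not orthogonal to $\mathcal B'$. If not, each simple object would lie in $\mathcal B'$ or be orthogonal to it. By connectedness, the same alternative would hold for all of them. The first contradicts $\mathrm{Im}Z_\tau|_{K(\mathcal B)}\neq0$, and the second contradicts the choice of $\mathcal B'$.

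Lemma 8, applied with $A=Q$ and the block $\mathcal B'$, now gives (c). ∎

For $R=F$, fix a positive $H$. Let $\sigma_\beta$ be the rotation of the point $(\beta,H)$ of $\mathcal U$ for which sheaves have phases in $(-\frac12,\frac12]$. Its charge is
$$H\cdot c_1+i(\chi-\beta\cdot c_1).$$
It is horizontal when $\beta\cdot F\in\mathbb Q$.

**Lemma 10 (separation on a fibre).** *Let $A$ be a sheaf whose support is all of $F$. There is a rational $\beta$ such that $\chi-\beta\cdot c_1$ is $\ge0$ on quotients of $A$, and $\le0$ on all sheaves $P\in\mathcal D$ with $\mathrm{Hom}(A,P)=0$.*

*Proof.* Quotients of $A$ have finitely many values of $c_1$, and their $\chi$ is bounded below. So the first requirement defines a nonempty rational polyhedron of $\beta$'s. Every component $C$ is $c_1$ of a quotient of $A$, so $\beta\cdot F$ is bounded above on this polyhedron. It attains a rational maximum. Among the maximisers, choose $\beta$ with $\nu(\sigma_\beta)$ minimal.

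For $\sigma_\beta$ we have $A\in\mathcal P[0,\frac12]$. Its phase-zero factor is nonzero, since otherwise we could replace $\beta$ by $\beta+\epsilon H$. Let $Q$ be a nonzero block component of this factor. If $Q$ were movable, (E) and Lemma 6 would give a maximiser with smaller $\nu$. So it is not.

A skyscraper $N_0$ is stable of phase $\frac12$. After normalising $\sigma_\beta$, it becomes a pure one-dimensional sheaf with class in $\Lambda_0$. Its support is then all of $F$, so it is orthogonal to no block. Lemma 8 gives $\lambda$ with $\lambda(\delta)>0$, and $\lambda/\lambda(\delta)$ is the required functional. ∎

## 4. Every brick is stable

**Proposition 11.** *Every brick $V\in\mathcal D$ is stable for some point of $\mathrm{Stab}^\dagger$.*

*Proof.* Consider horizontal $\sigma$ and integers $n\geq 0$ with $V\in\mathcal P_\sigma[0,n]$. Minimise first $n$, then $\nu(\sigma)$, and then the *width*
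$$\sum_{\mathcal B}\big(u_{\mathcal B}(V)-l_{\mathcal B}(V)+1\big).$$
The sum is over the affine blocks not orthogonal to $V$. Its terms are nonnegative by Lemma 5(a). Replacing $V$ by a $G_R$-translate, we may normalise $\sigma$.

**Step 1: if $n>0$, then $V\in\mathcal P(0,n)$.**

Suppose the phase-zero factor has a nonzero component $Q$ in a block $\mathcal B$. Then $l_{\mathcal B}=0$ and $0\le u:=u_{\mathcal B}\le n$. There is a triangle $V'\to V\to Q$ with $V'\in\mathcal P[0,n]$.

Let $f:Q[u]\to V$. The composite $V[u]\to Q[u]\to V$ vanishes. For $u>0$ this holds because $V$ is a brick. For $u=0$, a nonzero composite would make $V$ a summand of $Q$, contradicting $n>0$.

So $f$ factors through $V'[u+1]$, and hence through the truncation $V_{\ge u+1}$. By Lemma 5(a) this truncation is orthogonal to $\mathcal B$. Thus $f=0$.

The functor $\mathrm{Hom}(-[u],V)$ is left exact on $\mathcal B$. For the torsion pair of $Q$ we therefore have
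$$\mathrm{Hom}(\mathcal T[u],V)=0,\qquad \mathrm{Hom}(V,\mathcal F)=\mathrm{Hom}(Q,\mathcal F)=0.\tag{2}$$
In particular $\mathcal T\ne\mathcal B$, so $\mathcal B$ is an affine block. Apply Lemma 9.

In case (a), equation (2) gives $l_{\mathcal B}(b^{-1}V)\ge0$ and $u_{\mathcal B}(b^{-1}V)\le u-1$. In case (b), it gives $l_{\mathcal B}(b^{-1}V)\ge1$ and $u_{\mathcal B}(b^{-1}V)\le u$. In both cases $b^{-1}V\in\mathcal P[0,n]$ by Lemma 5(b). So $b\sigma$ has the same $n$ and $\nu$ but smaller width, a contradiction.

In case (c), let $P[n]$ be the component in $\mathcal B[n]$ of the phase-$n$ factor of $V$. If $P\ne0$, then $u=n$, so $P\in\mathcal F$ by (2). Extend the functional by (E) and apply Lemma 6. The object $V$ stays in $\mathcal P[0,n]$ while $\nu$ decreases, again a contradiction.

So $V$ has no factor of phase $0$. The duality $R\mathcal Hom(-,\mathcal O_U)[1]$, with phases transformed by $\phi\mapsto1-\phi$, preserves $\mathcal U$ and the three minimised quantities. So $V$ has no factor of phase $n$ either.

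**Step 2: if $n>0$, then $V$ is a spherical sheaf.** In that case Lemma 1 finishes the proof.

By Step 1, $V\in\mathcal P(0,n)$ also at nearby points of $\mathcal U$. So its cohomology sheaves lie in degrees $[1-n,0]$. Put $A=\mathcal H^0(V)$.

Suppose first that the support of $A$ is not all of $F$. Choose $H_0\ge0$ vanishing exactly on the curves in that support. Choose a generic, very negative $\beta$, so that $\mathrm{Re}Z$ kills no root and is negative on all nonzero quotients of $A$.

Let $H\to H_0$. By (S1), the points $(\beta,H)$ of $\mathcal U$ converge to some $\sigma'\in\overline{\mathcal U}$. There $A\in\mathcal P'[\frac12,1]$ has real charge, so $A\in\mathcal P'(1)$. Hence $V\in\mathcal P'[1,n]$, contradicting the minimality of $n$.

So $A$ has support $F$. Take $\beta$ from Lemma 10.

If $n\ge2$, put $P=\mathcal H^{1-n}(V)$. Then $\mathrm{Hom}(A,P)=\mathrm{Ext}^{1-n}(V,V)=0$. For $\sigma_\beta$ we get $A\in\mathcal P[0,\frac12]$ and $P\in\mathcal P(-\frac12,0]$. Thus $V\in\mathcal P[0,n-1]$, a contradiction.

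If $n=1$, then $V=A$ has no nonzero maps to its proper subsheaves. So $V$ is $\sigma_\beta$-semistable. If its class lay in $\Lambda_0$, a rotation of $\sigma_\beta$ would achieve $n=0$. Hence $V$ is spherical.

**Step 3: the case $n=0$.**

Now $V$ lies in a block $\mathcal B$. If $V$ is simple, we are done. Otherwise $\mathcal B$ is affine, because bricks in a point block are simple.

Suppose $[V]\in\Lambda_0$, so that $[V]$ is a multiple of $\delta_\sigma$. We claim that $V$ is movable. If it is not, apply Lemma 7(i) to $Q=V$. The length function of $b\mathcal B$ is positive on $V$. It is negative on the nonzero proper subobjects of $V$, since these lie in $\mathcal F$. Subtract the positive multiple of the length function of $\mathcal B$ that makes it vanish on $V$. The resulting functional shows that $V$ is movable after all.

A functional witnessing movability vanishes on $V$, so it is also $\le0$ on subobjects. Lemma 6 then lowers $\nu$ while keeping $n=0$, a contradiction.

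So $V$ is spherical. Choose a simple $S\in\mathcal B$ with $\chi(S,V)>0$. As $V$ is a brick, one of $\mathrm{Hom}(V,S)$ and $\mathrm{Hom}(S,V)$ vanishes. Accordingly, $T_SV$ or $T_S^{-1}V$ lies in $\mathcal B$ and has smaller length. By induction, a $\mathrm{Br}_{\mathcal B}$-translate of $V$ is simple, hence stable. ∎

A class in $\Lambda_0$ can be moved into $\mathbb Z\delta$ by $G$. So Proposition 11 and Corollary 4 prove the first assertion of Theorem C.

## 5. Families and autoequivalences

**Proposition 12.** *Let $T$ be a smooth connected quasi-projective surface, and let $K\in D^b(T\times U)$ have support proper over $T$. Suppose the derived fibres $K_\rho$ are pairwise orthogonal bricks, each supported on a fibre of $w$. Then there are $g\in G$, an open embedding $j:T\to U$ and a line bundle $N$ on $T$ such that*
$$gK\cong(\mathrm{id},j)_*N.$$
*If some $K_\rho$ is a shifted skyscraper, one can take $g\in\langle\mathrm{Br},[1]\rangle$.*

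*Proof.* Euler characteristics are constant in the family, so $\chi(K_\rho,K_\rho)=0$. By §4, after applying an element of $G$ the set
$$T_0=\{\rho:K_\rho\text{ is a shifted skyscraper}\}$$
is nonempty. It is open, by properness of the support.

Each $c_1(K_\rho)$ is a multiple $r$ of a fibre. Here $r=\chi(K_\rho(s))-\chi(K_\rho)$ is constant, so $r=0$.

Let $\rho\notin T_0$. A brick supported at a point is a shifted skyscraper, so the support $R$ of $K_\rho$ is a connected curve. Proposition 11 and Corollary 4 give $K_\rho=b\,\mathcal O_x[k]$ with $b\in\mathrm{Br}_R$. By orthogonality, the skyscrapers $K_{\rho'}$ with $\rho'\in T_0$ lie off $R$, so $b$ fixes them. Replacing $K$ by $b^{-1}K$ therefore strictly enlarges $T_0$. As $T$ is Noetherian, we eventually reach $T_0=T$.

After a shift, $K$ is then a flat family of length-one sheaves, that is, a line bundle on the graph of a morphism $j$. Orthogonality makes $j$ injective. By Zariski's main theorem it is an open embedding. ∎

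**Lemma 13.** *Let $\Gamma$ be affine and $K\in D_{qc}(T\times U)$. Suppose $R\mathrm{pr}_{T*}(K\otimes P)$ is perfect for every perfect $P$ on $U$. Then $K$ is perfect, with support proper over $T$.*

*Proof.* We may take $T$ affine. Since $\mathrm{Perf}(U)$ is a smooth dg category, $K$ is perfect [TV, Lemma 2.8]. Let $P$ be a generator. The $\mathcal O(T\times\Gamma)$-module $H^*(K\otimes P)$ is finite over $\mathcal O(T)$, so its support is finite over $T$. The object $K$ vanishes over the complement of this support, and $w$ is proper. ∎

*End of the proof of Theorem C.* An autoequivalence $\Phi$ has a kernel $K$ [To]. If $\Gamma$ is affine, Lemma 13 applies, because the transpose of an equivalence is an equivalence. If $U$ is projective of nonzero Kodaira dimension, the objects $\Phi(\mathcal O_x)$ are invariant under $\otimes\,\omega_U$, and so are supported on fibres.

In both cases Proposition 12 gives $g\Phi=j_*(N\otimes-)$. The map $j$ is onto, since the objects $g\Phi(\mathcal O_x)$ form a spanning class. ∎

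## 6. The symplectic theorems

We return to $M$ and its mirror $w:U\to\mathbb A^1$. As usual, closed branes may carry rank-one local systems. This does not change $\mathcal W(M)$, which is generated by cocores [GPS]. Besides (1), we use three published facts.

* **(M1)** $M$ contains a graded exact torus, namely the exact fibre of an almost toric fibration [HK1].
* **(M2)** Each $\mathcal O_C(a)$, for a $(-2)$-curve $C\subset U$, is mirror to a Lagrangian sphere whose Dehn twist induces $T_{\mathcal O_C(a)}$ [HK2, §5].
* **(M3)** There is a surjection $H^2(M;\mathbb Z)\to K_0(\mathcal W(M))$ that sends the Poincaré dual of an exact Lagrangian to its class [La]. It is therefore equivariant under symplectomorphisms, with gradings chosen to respect orientations.

Let $L$ be a graded exact torus. Floer complexes with its universal local system define an $A_\infty$-module over $\mathcal W(M)$ with values in $\mathrm{Perf}(T_L)$, as in [KSW, §7]. By (1), [To] and Lemma 13, this module is given by an object $K\in D^b(T_L\times U)$ with support proper over $T_L$. The fibre $K_\rho$ is the mirror of $(L,\rho)$.

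Since $HF^*((L,\rho),(L,\rho'))=H^*(L;\rho^{-1}\rho')$, the $K_\rho$ are pairwise orthogonal bricks. Proposition 12 gives $g\in G$ and an open embedding $j$ with
$$gK_\rho\cong\mathcal O_{j(\rho)}\quad\text{for all }\rho\in T_L.\tag{3}$$

### Monodromy

The Liouville manifold $M$ depends only on the deformation type, so we may take $(X,E)$ general. Loops of smooth curves in $|-K_X|$ give symplectomorphisms of $M$, which can be graded because $H^1(M;\mathbb Z)=0$. Let $\Pi$ be the group they generate.

Put $\mathsf H=H_2(X,E)=H^2(M)$ and $\mathsf A=H_2(X)/\mathbb Z[E]$. Then
$$0\to\mathsf A\to\mathsf H\xrightarrow{\ \partial\ }H_1(E)\to0$$
is exact. For any such extension of $\mathbb Z^2$, write $J(\cdot)$ for the group of automorphisms that fix the subgroup pointwise and have determinant one on the quotient.

**Lemma 14.** *The image of $\Pi$ in $\mathrm{Aut}(\mathsf H)$ is $J(\mathsf H)$.*

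*Proof.* The image lies in $J(\mathsf H)$ because $X$ is fixed. Take a general pencil through $E$. Blowing up its base points gives an elliptic Lefschetz fibration $\tilde X\to\mathbb P^1$ with twelve irreducible nodal fibres.

Let $E'$ be another smooth fibre. The thimbles generate $H_2(\tilde X\setminus E',E)$. Together with an exceptional section, they generate $H_2(\tilde X,E)$. So they generate $\mathsf H$.

By the Picard–Lefschetz formula [Lam], a thimble $\Delta$ contributes
$$t_\Delta(y)=y+\langle\partial y,\partial\Delta\rangle\Delta .$$
The monodromy on $H_1(E)$ is all of $SL_2(\mathbb Z)$ [Mo]. So two $\Pi$-translates of thimbles have boundaries forming a basis. They split $\mathsf H=\mathbb Z^2\oplus\mathsf A$, and their transvections generate $SL_2(\mathbb Z)$ acting on the first summand.

For a thimble $\Delta=(v,a)$, the vector $v$ is primitive, and $t_\Delta t_{(v,0)}^{-1}$ is the map $y\mapsto y+\langle\partial y,v\rangle a$. The elements $a$ generate $\mathsf A$. So the $SL_2(\mathbb Z)$-conjugates of these maps generate $\mathrm{Hom}(\mathbb Z^2,\mathsf A)$. ∎

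**Lemma 15.** *The group $\Pi$ acts by fibrewise autoequivalences. If $d\le5$, all autoequivalences are fibrewise.*

*Proof.* By Theorem C, an autoequivalence acts on $\mathbb A^1$ as some automorphism of $U$ does. So it preserves the singular values and their Kodaira types.

Let $d\le5$. The period point is trivial, so by Riemann–Roch every $(-2)$-class orthogonal to the components of $D$ is effective up to sign. Thus $U$ has a fibre with root system $A_4,D_5,E_6,E_7,E_8$ for $d=5,4,3,2,1$ respectively, and $Y$ is extremal.

We use the classification [MP]. For $d\le4$, $U$ has exactly two singular fibres, and they have different types. For $d=5$, in a suitable coordinate, it has an $I_5$ fibre at $0$ and $I_1$ fibres at the roots of $t^2-11t-1$. No nontrivial affine map preserves these data.

Let $d\ge6$, so that $X$ is toric. Give $-K_X$ a torus-invariant positive metric, and let $s_0$ be the section defining the toric boundary. The function $\|s_0\|$ is maximal on a torus orbit $L$, and the Liouville form $-d^c\log\|s_0\|$ vanishes there.

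For sections $s_1$ near $s_0$, the function $\log(s_1/s_0)$ is single-valued near $L$. So $L$ stays exact and graded in $X\setminus\{s_1=0\}$. Monodromy along a loop near $s_0$ therefore fixes every $(L,\rho)$ up to shift. By (3), the mirrors of these objects lie on infinitely many fibres. So this monodromy is fibrewise.

The discriminant in $|-K_X|$ is the dual variety of the anticanonical embedding. It is irreducible and contains $[s_0]$. So a meridian near $[s_0]$ normally generates the fundamental group of its complement. ∎

### The generic fibre

Let $U_\eta$ be the generic fibre, and put $\mathsf K=K_0(U_\eta)$. Rank and degree give an exact sequence
$$0\to\mathrm{Pic}^0(U_\eta)\to\mathsf K\to\mathbb Z^2\to0 .$$
Let $\iota$ be fibrewise inversion, and put $\mathsf N=\langle\mathrm{Br},[1]\rangle$. By Theorem C and Corollary 4, $\mathsf N$ is normal in the group of autoequivalences.

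**Lemma 16.** *Fibrewise autoequivalences act on $\mathsf K$ through $\pm J(\mathsf K)$. Those acting trivially lie in $\mathsf N\cup\mathsf N\iota$. Moreover, $\mathsf{FM}^2\in\mathsf N\iota$.*

*Proof.* The $j$-invariant is nonconstant, so automorphisms over $\mathbb A^1$ are generated by translations and $\iota$. Translations, line bundles, $T_{\mathcal O}$ and $\iota[1]$ act by elements of $J(\mathsf K)$. The shift acts by $-1$, and $\mathrm{Br}$ acts trivially. By Theorem C, this proves the first claim.

Suppose $\Phi$ is fibrewise and acts trivially on $\mathsf K$. Then $\Phi(\mathcal O_s)$ has rank zero. For general $x\in s$, the brick $\Phi(\mathcal O_x)$ is the cone of $w-w(x)$ on $\Phi(\mathcal O_s)$. It has finite support, so it is a shifted skyscraper. By Proposition 12, $\Phi$ agrees modulo $\mathsf N$ with $\varphi_*(N\otimes-)$, for an automorphism $\varphi$ and a line bundle $N$.

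Since $[\mathcal O_s]$ is fixed, $\varphi\in\{1,\iota\}$. Since $[\mathcal O]$ is fixed, $N$ is trivial on $U_\eta$, so it comes from a combination of fibre components. Whole fibres are principal divisors, and
$$\otimes\,\mathcal O(C)=T_{\mathcal O_C(-1)}T_{\mathcal O_C}$$
for a $(-2)$-curve $C$ [IU, Lemma 4.15]. This proves the second claim.

On $U_\eta$, the functor $\mathsf{FM}^2$ is $\iota$ up to a shift [Mu]. The same argument then gives the third claim. ∎

### Proof of Theorem A

Let $I$ be the group of fibrewise autoequivalences induced by symplectomorphisms. It contains $\mathsf N$ by (M2), and the image of $\Pi$ by Lemma 15. By (M3) there is a $\Pi$-equivariant surjection $q:\mathsf H\to\mathsf K$.

Let $L$ be a graded exact torus, which exists by (M1). We have $[L]^2=0$, and $E^\perp\subset H_2(X)$ is negative definite. So $[L]$ vanishes in $H_2(X)$ and is the tube over some class $\ell(L)$.

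By (3), the mirror $K_\rho$ has a primitive class $(rF,e)$. The Euler characteristic of Floer cohomology is the intersection number up to sign. Riemann–Roch therefore gives
$$\pm\langle\ell(L),\partial y\rangle=e\cdot\mathrm{rk}\,q(y)-r\cdot\deg q(y)\qquad(y\in\mathsf H).\tag{4}$$

So the span of $\mathrm{rk}\circ q$ and $\deg\circ q$ meets $\mathrm{Hom}(H_1(E),\mathbb Q)$ nontrivially. The intersection is $\Pi$-invariant, and $SL_2(\mathbb Z)$ acts irreducibly on the latter space. Hence the two spaces coincide.

It follows that $q$ induces a surjection $H_1(E)\to\mathbb Z^2$, which must be an isomorphism. Hence $q(\mathsf A)=\mathrm{Pic}^0(U_\eta)$, and $J(\mathsf H)$ surjects onto $J(\mathsf K)$.

By Lemmas 14 and 16, every fibrewise autoequivalence lies in $I\cup I\iota$. In particular, $I$ contains $\mathsf{FM}$ or $\mathsf{FM}\,\iota$. These have the same square, since $\iota$ commutes with $\mathsf{FM}$. That square lies in $\mathsf N\iota$, so $\iota\in I$. Thus $I$ contains all fibrewise autoequivalences.

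The last assertion of the theorem is in Lemma 15. ∎

### Proof of Theorem B

The element $g$ in (3) is fibrewise, so Theorem A gives part 1.

In (4), the pair $(r,e)$ is primitive and $H_1(E)\to\mathbb Z^2$ is an isomorphism. So $\ell(L)$ is primitive. All primitive classes occur, by (M1) and Lemma 14. This proves part 2.

For $L_0$ we have $(r,e)=(0,1)$. Comparing (4) for $L$ and $L_0$ gives $|r|=|\ell(L)\cdot\ell(L_0)|$. For general $\rho$, the point $j(\rho)$ lies on a smooth fibre. On that fibre, $g^{-1}\mathcal O_{j(\rho)}$ is a shifted stable sheaf. This proves part 3. ∎

**Corollary 17.** *Theorem B applies to Hicks's tori $L_{T^2}$. For $X=\mathbb P^2$, normalise (1) so that the exact SYZ fibre $L_0$ is mirror to points. Then a general local system on $L_{T^2}$ is mirror to a shifted line bundle on an elliptic fibre. Hicks's symplectomorphism $h$ is mirror to $\Psi_1\circ\mathsf{FM}\circ\Psi_2$, with $\Psi_1$ and $\Psi_2$ standard.*

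*Proof.* By [Hi], $L_{T^2}$ bounds cleanly attached Lagrangian discs in $M$ whose boundaries span $H_1(L_{T^2};\mathbb Q)$. The Liouville and Maslov classes vanish on such boundaries. So $L_{T^2}$ is exact and graded.

For $\mathbb P^2$, Hicks shows that $L_{T^2}$ and $h(L_0)$ are homologous, up to sign, to the tube over a cycle meeting $\ell(L_0)$ once [Hi, §5.2]. By Theorem B(3), both tori are generically mirror to shifted line bundles on fibres.

The map $h$ lies in the connected group $PU(3)$. So it is the monodromy of a loop of smooth cubics, and its mirror $\Phi$ is fibrewise by Lemma 15. For a suitable $k$, the functor $\mathsf{FM}^{-1}\circ(\otimes\mathcal O(ks))\circ\Phi$ sends a general skyscraper to a shifted skyscraper. Here $U$ has no reducible fibres, so $\mathrm{Br}$ is trivial. By Proposition 12, this functor is standard. ∎
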